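\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\BR}{\underline{\mathrm R}}
\newcommand{\Kos}{\mathcal K}
\newcommand{\Poly}[1]{\CC[t]_{<#1}}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the $3n-o(n)$ border rank bound\\ for explicit tensors}
\author{Claude}
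\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Lovitz's theorem~\cite{Lovitz2026} that there are
explicit $n\times n\times n$ tensors of border rank at least $3n-11n^{3/4}$,
and we lower the constant $11$ to $7$. We change the construction so that
every large restriction degenerates to a tensor whose border rank is exactly
the sum of the ranks of its slices. Each of these ranks is then bounded by
counting the roots of a polynomial of small degree.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The \emph{rank} of a complex tensor $T\in A\otimes B\otimes C$ is the least
$r$ such that $T$ is a sum of $r$ tensors of the form $a\otimes b\otimes c$.
Its \emph{border rank} $\BR(T)$ is the least $r$ such that $T$ lies in the
closure of the set of such sums. These numbers measure how many
multiplications are needed to compute a bilinear map, exactly or
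approximately.

A generic tensor in $(\CC^n)^{\otimes3}$ has border rank about
$n^2/3$~\cite{Lickteig1985}, but the bounds known for explicit tensors are
linear in $n$. For rank, Alexeev--Forbes--Tsimerman~\cite{AFT2011} reached
$3n-O(\log n)$. For border rank, Koszul flattenings gave bounds just below
$2n$ in work of Landsberg--Ottaviani~\cite{LO2015},
Landsberg~\cite{Landsberg2015} and Derksen--Makam~\cite{DM2018}.
Landsberg--Micha{\l}ek~\cite{LM2025} obtained $2.02n$ for large $n$ by
combining these flattenings with border substitution. Recently
Lovitz~\cite[Theorem~1.1]{Lovitz2026} raised the bound to $3n-11n^{3/4}$.

We give a short, self-contained proof of Lovitz's bound, with a smaller
constant.

\begin{theorem}\label{thm:explicit}
There is a polynomial-time explicit sequence of tensors
$T_n\in(\CC^n)^{\otimes3}$ with
\[
 \BR(T_n)\ge 3n-7n^{3/4}\qquad\text{for all }n\ge1.
\]
\end{theorem}

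As in~\cite{LM2025,Lovitz2026}, \emph{polynomial-time explicit} means that
the entries of $T_n$ are integers whose binary expansions can all be
computed deterministically in time $n^{O(1)}$. Lovitz also proves that linear
flattenings alone cannot certify border rank above $2n-1$. That result is
independent of the lower bound, and we do not revisit it.

\subsection{Proof overview}\label{sec:overview}

Take integers $e\approx n^{1/4}$, $m\approx n^{1/2}$ and $L\approx n/e$, and
put $s=2e-1$. Up to padding with zeros, our tensor is
\begin{equation}\label{eq:entries}
 T_{(i,\alpha),(j,u),(k,u')}=
 \begin{cases}
  j^{\alpha}\,i^{u+u'},&k=i+j,\\
  0,&k\ne i+j,
 \end{cases}
\end{equation}
where $0\le i,\alpha<m$, $\;0\le j,k<L$, $\;0\le u,u'<e$, and $0^0=1$.
A slice of $T$ is a block matrix whose $i$-th block diagonal consists of
scalar multiples of a single rank-one matrix depending on $i$.

Border substitution contributes $m^2-sm\approx n$ to the bound and leaves an
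unknown space of slices of dimension $sm$. Each diagonal carries only $m$
parameters, so this space contains $s$ slices that begin on different
diagonals. A rescaling deletes all but the first diagonal of each. The
resulting $s$ matrices have rank about $L$, and their row and column spaces
are in general position. For such matrices a Koszul flattening shows that the
border rank is the sum of the ranks, which contributes $sL\approx2n$.

The support $k=i+j$ and the plan of following substitution by a Koszul
flattening are due to Landsberg--Micha{\l}ek~\cite{LM2025}. The use of
Vandermonde blocks on this support is due to Lovitz, whose nonzero entries
are $2^{\alpha(j+u+u')}$. There the Vandermonde vectors depend on $\alpha$,
and the $s$ slices are chosen to share a leading diagonal, on which different
Vandermonde vectors are mixed. To handle this, the proof puts the slices in
echelon form, finds a block triangular submatrix of the Koszul matrix, shows
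that a polynomial Koszul determinant is nonzero, and bounds the coranks of the
diagonal blocks by the multiplicities of its
zeros~\cite[Lemmas~3.3 and~3.4]{Lovitz2026}. Our change is to attach the
Vandermonde vectors to $i$ and to choose slices with \emph{different} leading
diagonals. No mixing occurs, and one rescaling replaces these four steps.

Two further ingredients are standard. Degenerating a restriction by a torus
symmetry is familiar from~\cite{LM2017,LM2025}, and placing Reed--Solomon
codewords on the diagonals of a matrix to force high rank goes back to
Roth~\cite{Roth1991}.

\subsection{Open questions}

Besides the problem of passing $3n$, posed in~\cite{Lovitz2026}, the
comparison with~\cite{AFT2011} suggests two questions.
\begin{enumerate}
\item Can the error term in Theorem~\ref{thm:explicit} be reduced to
$O(\log n)$?
\item Is there an equally short proof for tensors with entries in $\{0,1\}$?
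Remark~\ref{rem:small} gives entries of size $O(n^{9/4})$.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:background} states and proves the two standard tools.
Section~\ref{sec:construction} contains the construction and the proof of
Theorem~\ref{thm:explicit}.

\section{Background}\label{sec:background}

We view $T\in A\otimes B\otimes C$ as a linear map from $A^*$ to matrices. Its
values $T(f)$ are its \emph{slices}, and $T|_W$ is its restriction to a
subspace $W\subseteq A^*$. We call $T$ \emph{$A$-concise} if this map is
injective. For matrices $X_1,\dots,X_s$ of the same size,
$\BR(X_1,\dots,X_s)$ denotes the border rank of
$\sum_\ell z_\ell\otimes X_\ell$, where $z_1,\dots,z_s$ is the standard basis
of $\CC^s$.

Border rank does not increase when we apply linear maps to the factors or
pass to a limit. In particular, $\BR(T(f^1),\dots,T(f^s))\le\BR(T|_W)$ for all
$f^1,\dots,f^s\in W$.

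For $I\subseteq\{1,\dots,s\}$, let $z_I$ be the wedge product of the $z_\ell$
with $\ell\in I$, in increasing order. The following construction is due to
Landsberg--Ottaviani~\cite{LO2013,LO2015}.

\begin{definition}\label{def:koszul}
Let $1\le e\le s$, and let $Z_\ell:\Lambda^{e-1}\CC^s\to\Lambda^e\CC^s$ be the
map $\omega\mapsto z_\ell\wedge\omega$. The \emph{Koszul flattening} of
$\sum_\ell z_\ell\otimes X_\ell$ is
\[
 \Kos(X_1,\dots,X_s)=\sum_{\ell=1}^s Z_\ell\otimes X_\ell .
\]
\end{definition}

\begin{proposition}[Theorem~2.1 in \cite{LO2015}]\label{prop:koszul}
We have $\rank\Kos(X_1,\dots,X_s)\le\binom{s-1}{e-1}\,\BR(X_1,\dots,X_s)$.
\end{proposition}

\begin{proof}
If $a\in\CC^s$ is nonzero and $X$ has rank one, the flattening of $a\otimes X$
is $(\omega\mapsto a\wedge\omega)\otimes X$. Extending $a$ to a basis shows
that its rank is $\binom{s-1}{e-1}$. The claim follows because $\Kos$ is
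linear, and matrix rank is subadditive and does not increase in a limit.
\end{proof}

The second tool is border substitution, found independently by
Bl\"aser--Lysikov~\cite{BL2016} and Landsberg--Micha{\l}ek~\cite{LM2017}.

\begin{lemma}\label{lem:substitution}
If $T$ is $A$-concise and $1\le q\le d=\dim A$, then some $q$-dimensional
subspace $W\subseteq A^*$ satisfies $\BR(T)\ge d-q+\BR(T|_W)$.
\end{lemma}

\begin{proof}
Let $r=\BR(T)$, and write $T=\lim T_\nu$, where each $T_\nu$ is a sum of $r$
terms $a\otimes b\otimes c$. Injectivity is an open condition, so we may
assume that each $T_\nu$ is $A$-concise. Its vectors $a$ then span $A$. Hence
$d-q$ of them are independent, and their annihilator $W_\nu$ has dimension
$q$. At most $r-(d-q)$ terms of $T_\nu$ survive on $W_\nu$. Fix a Hermitian
inner product on $A^*$ and an orthonormal basis of each $W_\nu$. Along a
subsequence these bases converge to a basis of a $q$-dimensional space $W$,
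and the corresponding slices of $T_\nu$ converge to those of $T$. Thus
$\BR(T|_W)\le r-(d-q)$.
\end{proof}

\section{An explicit construction}\label{sec:construction}

From now on $e\ge2$ and $s=2e-1$. We begin with a class of tensors whose
border rank can be read off from their slices.

\begin{lemma}\label{lem:additive}
Let $X_1,\dots,X_s$ be matrices of the same size. Suppose that any $e$ of
their column spaces are in direct sum, and that any $e$ of their row spaces
are in direct sum. Then
\[
 \BR(X_1,\dots,X_s)=\sum_{\ell=1}^s\rank X_\ell .
\]
\end{lemma}

The case of rank-one slices is covered by a theorem of
Blomenhofer--Lovitz~\cite[Theorem~1.1]{BL2026}. The proof below adapts the
kernel computation that Lovitz~\cite[Lemma~3.1]{Lovitz2026} gives for
rank-one slices of size $e\times e$.

\begin{proof}
Decomposing each $X_\ell$ into rank-one matrices gives the upper bound. For
the lower bound, apply $\Kos=\Kos(X_1,\dots,X_s)$ to a vector
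$w=\sum_{|I|=e-1}z_I\otimes w_I$:
\[
 \Kos w=\sum_{|J|=e}z_J\otimes\sum_{\ell\in J}\pm X_\ell\,w_{J\setminus\{\ell\}} .
\]
The $e$ terms of each inner sum lie in independent column spaces. So
$\Kos w=0$ if and only if $X_\ell w_I=0$ for all $I$ and all $\ell\notin I$.
For a fixed $I$ there are $s-(e-1)=e$ such indices $\ell$. Their row spaces
are independent, so they impose exactly $\sum_{\ell\notin I}\rank X_\ell$
independent linear conditions on $w_I$. Therefore
\[
 \rank\Kos=\sum_{|I|=e-1}\ \sum_{\ell\notin I}\rank X_\ell
 =\binom{s-1}{e-1}\sum_{\ell=1}^s\rank X_\ell ,
\]
and Proposition~\ref{prop:koszul} gives the lower bound.
\end{proof}

\subsection{The tensor and its border rank}

Fix integers $m\ge s$ and $L\ge2m$, and let $\Poly m$ denote the polynomials
of degree less than $m$. For $0\le i<m$ and $g\in\Poly m$, let $Y_i(g)$ be the
$L\times L$ matrix with entry $g(j)$ in position $(j,j+i)$ for $0\le j<L-i$,
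and zeros elsewhere. Its rank is the number of its nonzero entries. A nonzero
$g$ has at most $m-1$ roots, so
\begin{equation}\label{eq:roots}
 \rank Y_i(g)\ge(L-i)-(m-1)\ge L-2m+2>0\qquad(g\ne0).
\end{equation}

Put $v_i=(1,i,\dots,i^{e-1})^{\tp}$. By the Vandermonde determinant, any $e$
of the vectors $v_0,\dots,v_{m-1}$ are linearly independent. Let $A^*$ be the
$m^2$-dimensional space of tuples $f=(f_0,\dots,f_{m-1})$ with
$f_i\in\Poly m$, and define $T\in A\otimes\CC^{eL}\otimes\CC^{eL}$ by
\begin{equation}\label{eq:tensor}
 T(f)=\sum_{i=0}^{m-1}Y_i(f_i)\otimes v_iv_i^{\tp}.
\end{equation}
In the monomial basis of $A^*$, this is the tensor~\eqref{eq:entries}. The
summands occupy different block diagonals, so~\eqref{eq:roots} shows that $T$
is $A$-concise.

\begin{lemma}\label{lem:restrictions}
If $W\subseteq A^*$ has dimension $sm$, then $\BR(T|_W)\ge s(L-2m+2)$.
\end{lemma}

\begin{proof}
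The \emph{leading index} of a nonzero $f\in A^*$ is the least $i$ with
$f_i\ne0$. Let $S$ be the set of leading indices of nonzero elements of $W$.
The projection $f\mapsto(f_i)_{i\in S}$ is injective on $W$, so $sm\le|S|m$.
Hence there are $f^1,\dots,f^s\in W$ with distinct leading indices
$i_1,\dots,i_s$.

Let $D=\diag(1,\varepsilon,\dots,\varepsilon^{L-1})\otimes I_e$ with
$\varepsilon\ne0$. The map $X\mapsto D^{-1}XD$ multiplies the $i$-th summand
of~\eqref{eq:tensor} by $\varepsilon^i$. So for each $\ell$,
\[
 \varepsilon^{-i_\ell}D^{-1}\,T(f^\ell)\,D\ \longrightarrow\
 X_\ell:=Y_{i_\ell}(f^\ell_{i_\ell})\otimes v_{i_\ell}v_{i_\ell}^{\tp}
 \qquad(\varepsilon\to0).
\]
Since $D$ is the same for all $\ell$, this gives
$\BR(T|_W)\ge\BR(X_1,\dots,X_s)$.

The row and column spaces of $X_\ell$ lie in $\CC^L\otimes v_{i_\ell}$, and
any $e$ of these subspaces are in direct sum because the $i_\ell$ are
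distinct. Lemma~\ref{lem:additive} and~\eqref{eq:roots} now give
\[
 \BR(X_1,\dots,X_s)=\sum_{\ell=1}^s\rank Y_{i_\ell}(f^\ell_{i_\ell})
 \ge s(L-2m+2).\qedhere
\]
\end{proof}

It remains to choose the parameters. For $n<16$ the bound in
Theorem~\ref{thm:explicit} is negative, and we take $T_n=0$.

\begin{theorem}[Theorem~\ref{thm:explicit} with parameters]\label{thm:parameters}
Let $n\ge16$, and put
\[
 e=\lfloor n^{1/4}\rfloor,\qquad m=\lfloor n^{1/2}\rfloor,\qquad
 L=\lfloor n/e\rfloor .
\]
Padding~\eqref{eq:tensor} with zeros gives a polynomial-time explicit tensor
$T_n\in(\CC^n)^{\otimes3}$ with $\BR(T_n)\ge3n-7n^{3/4}$.
\end{theorem}

\begin{proof}
The parameters are admissible, since $e\ge2$, $\;m\ge e^2\ge s$ and
$L\ge me\ge2m$. The dimensions $m^2$ and $eL$ are at most $n$, so padding is
possible. By~\eqref{eq:entries}, each entry is zero or a product of at most
$m+2e$ nonnegative integers less than $n$. Thus $T_n$ can be computed in
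polynomial time.

Lemma~\ref{lem:substitution} with $q=sm$ and Lemma~\ref{lem:restrictions} give
\[
 \BR(T_n)\ge m^2-sm+s(L-2m+2)=m^2+s(L+2)-3sm .
\]
Here $m^2\ge n-2m$ and $s(L+2)\ge sn/e=2n-n/e$. As $3s+2<6e$, we get
\[
 \BR(T_n)\ge3n-\frac ne-6e\sqrt n .
\]
Finally, $x=n^{1/4}$ satisfies $e\le x\le6e$. Hence $(x-e)(6e-x)\ge0$, that
is, $x^2+6e^2\le7ex$. Multiplying by $x^2/e$ gives
$n/e+6e\sqrt n\le7n^{3/4}$.
\end{proof}

\begin{remark}\label{rem:small}
The entries can be made polynomially bounded. Choose a prime $p$ with
$L\le p\le2L$, and replace each of the factors $j^\alpha$, $i^u$, $i^{u'}$
in~\eqref{eq:entries} by its remainder modulo $p$. The lower bound used only
that any $e$ of the vectors $(i^u)_{u<e}$ are independent, and that any $m$ of
the vectors $(j^\alpha)_{\alpha<m}$ are independent (this is the root count
in~\eqref{eq:roots}). Both facts persist, because the Vandermonde determinants
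are nonzero modulo $p$. The new entries are less than $p^3=O(n^{9/4})$.
\end{remark}

\end{document}
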